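\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the Booker--Farmer--Lee converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Booker, Farmer and Lee proved that a Dirichlet series whose additive twists satisfy Voronoi-type functional equations, with an arbitrary degree $2$ gamma factor of Selberg class type, comes from a holomorphic modular form. We give a short proof that uses no trace formula, does not classify gamma factors, and treats all weights at once. It also removes the assumptions on the degree, on the poles of the gamma factor, and on the abscissa of absolute convergence.
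\end{abstract}

\maketitle

\section{Introduction}

Write $e(z)=e^{2\pi iz}$. We prove the following theorem.

\begin{theorem}\label{main}
Let $(f_n)_{n\ge1}$ be a sequence of complex numbers of at most polynomial growth, let $\chi$ be a Dirichlet character modulo $N$, let $\omega\in\C^\times$, and let
\[
\gamma(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j),\qquad Q,\lambda_j\in\R_{>0},\quad \mu_j\in\C.
\]
For real $\alpha$ and large $\Re s$, put
\[
L(s,\alpha)=\sum_{n\ge1}f_ne(n\alpha)n^{-s},\qquad \Lambda(s,\alpha)=\gamma(s)L(s,\alpha).
\]
Suppose that for all $q\in N\Z_{>0}$ and all $p,\bar p\in\Z$ with $p\bar p\equiv1\pmod q$, the functions $\Lambda(s,p/q)$ and $\Lambda(s,-\bar p/q)$ continue to entire functions of finite order and satisfy
\begin{equation}\label{FE}
\Lambda(s,p/q)=\omega\chi(\bar p)q^{1-2s}\Lambda(1-s,-\bar p/q).
\end{equation}
Then there is an integer $k\ge1$ such that $f(z)=\sum_{n\ge1}f_nn^{(k-1)/2}e(nz)$ is a modular form of weight $k$, level $N$ and character $\chi$.
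\end{theorem}

\subsection*{Previous results}
When $\gamma$ is the classical gamma factor of a given weight, results of this kind go back to Hecke \cite{Hecke}, Weil \cite{Weil} and Razar \cite{Razar}. Venkatesh \cite{Venkatesh} gave a proof in level $1$ by the Petersson trace formula. Booker, Farmer and Lee \cite[Theorem~1.1]{BFL} extended his method and proved Theorem~\ref{main} under three further hypotheses:
\begin{equation}\label{extra}
\sum_j\lambda_j=1,\qquad \Re\mu_j>-\tfrac12\lambda_j,\qquad \sum_n f_nn^{-s}\text{ converges absolutely for }\Re s>1.
\end{equation}
Theirs is the only earlier proof of that theorem known to us. Related work has different hypotheses. Kaczorowski and Perelli \cite{KP} treat an unknown degree $2$ gamma factor without twists, but in conductor $1$. Blomer and Leung \cite{BL} carry Venkatesh's method over to $\mathrm{GL}(3)$, and Booker, Lee and Zubrilina \cite{BLZ} study Euler products in place of twists; both papers prescribe the gamma factor.

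The proof in \cite{BFL} has three stages. First, Rankin--Selberg convolutions with cusp forms are continued meromorphically, using the Petersson formula, the bounds of Deligne and Weil, and a Dirichlet series of Ramanujan sums. This proves the theorem unless a certain integral vanishes for every weight $k\ge4$ of the right parity. Second, in that remaining case, expansions in Chebyshev polynomials and two lemmas on products of gamma functions determine $\gamma$ up to an exponential factor. Third, this factor is removed by residue calculations, Weil's lemma on elliptic matrices and a norm computation in a number field, and Hecke's argument gives modularity.

\subsection*{What is new}
We prove the theorem without any of these three stages and without the hypotheses \eqref{extra}. The tools are Stirling's formula, the Phragm\'en--Lindel\"of principle, Mellin inversion, and elementary Fourier and complex analysis. The only fact about modular forms that we quote is that those of weight $\le0$ are constant.

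The idea is to build an automorphic function on $\SL_2(\R)$ before knowing the weight. We prescribe the function on upper triangular matrices by a Fourier series formed from the $f_n$ and a bump function. Automorphy then defines it on a dense set, and \eqref{FE} shows that it extends to a $C^1$ function on the whole group (\S\ref{s:exist}). Since its frequencies are all positive, the weights of its right translates are bounded below (\S\ref{s:bound}). A component of least weight is holomorphic, and is a multiple of $f$ (\S\ref{s:end}).

Several ingredients have familiar models. The first step imitates the converse theorem of Jacquet and Langlands \cite[\S11]{JL}, with the bump function in the role of a vector in the Kirillov model; see also \cite{MS} for the link between Voronoi summation and automorphy. There a representation of the real group is given in advance, whereas here density takes its place. The second step is an analogue, for functions of polynomial growth, of the principle that in a unitary representation positivity of the translation generator implies positivity of the rotation generator (see \cite{LM}). The third is the classical relation between lowest weight vectors and holomorphic forms (see \cite[Chapter~2]{Bump}). We use no result from these sources.

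\section{Notation}

We may assume that $f_m\ne0$ for some $m$, which we fix. Fix also $\sigma>1$ so large that $\sum|f_n|n^{1-\sigma}<\infty$ and $\gamma$ has no pole with $\Re s\ge\sigma$. With $\rho(s)=\omega^{-1}\gamma(s)/\gamma(1-s)$, equation \eqref{FE} reads
\begin{equation}\label{FE2}
\chi(\bar p)L(1-s,-\bar p/q)=q^{2s-1}\rho(s)L(s,p/q).
\end{equation}
By Stirling's formula, in which the exponential factors cancel, there is an integer $D\ge2$ such that $\rho(s)\ll|s|^{D-2}$ on $\Re s=\sigma$. Since $1/\gamma$ is entire of finite order, so is the left side of \eqref{FE2}. It is bounded on $\Re s=1-\sigma$ and polynomially bounded on $\Re s=\sigma$. By the Phragm\'en--Lindel\"of principle it is polynomially bounded in the strip between these lines. We need nothing more about $\gamma$.

Let $G=\SL_2(\R)$. The entries of $g\in G$ are always written $g=\mat abcd$, and $\|g\|$ is the submultiplicative norm $(a^2+b^2+c^2+d^2)^{1/2}$. Put
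\[
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
h(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
\kappa(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},
\]
and let $B$ be the subgroup $\{u(x)h(y):x\in\R,\ y>0\}$. Write $\Gamma_0=\Gamma_0(N)$, and regard $\chi$ as a character of $\Gamma_0$ by evaluating it at the lower right entry.

\emph{The set $\Gamma_0B$ is dense in $G$.} Indeed, it consists of the $g\in G$ whose first column is a positive multiple of the first column of an element of $\Gamma_0$. So it contains every $g$ with $c\ne0$ and $a/c=(1+2Nn)/(2N)^j$ for some $n\in\Z$ and $j\ge1$, and these fractions are dense in $\R$.

\begin{definition}
Put $A=2\sigma+2D$. A $C^1$ function $V\colon G\to\C$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $V(Mg)=\chi(M)V(g)$ for all $M\in\Gamma_0$ and $g\in G$;
\item[(A2)] $V(g)\ll_V\|g\|^A$;
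\item[(A3)] there is a continuous function $W\colon G\to\C$ such that, for all $g\in G$ and $n\in\Z$,
\[
\widehat V_n(g):=\int_0^1V(u(x)g)e(-nx)\,dx=
\begin{cases}f_nn^{-1/2}W(h(n)g)&\text{if }n\ge1,\\0&\text{if }n\le0.\end{cases}
\]
\end{enumerate}
We say that $V$ has \emph{weight} $\ell\in\Z$ if $V(g\kappa(\theta))=e^{i\ell\theta}V(g)$ for all $g$ and $\theta$.
\end{definition}

If $V$ is admissible, then so are its right translates $g\mapsto V(gg_0)$ and its components
\[
P_\ell V(g)=\frac1{2\pi}\int_0^{2\pi}V(g\kappa(\theta))e^{-i\ell\theta}\,d\theta\qquad(\ell\in\Z).
\]
To check (A3), apply the same operation to $W$. The function $P_\ell V$ has weight $\ell$, and if $V\ne0$ then $P_\ell V\ne0$ for some $\ell$.

\section{Construction of an admissible function}\label{s:exist}

\begin{lemma}\label{exist}
There is a nonzero admissible function.
\end{lemma}

\begin{proof}
Choose $\phi\in C_c^\infty(0,\infty)$ that equals $1$ at $m$ and vanishes at all other positive integers. Define $U$ on $\Gamma_0B$ by
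\begin{equation}\label{defU}
U\bigl(Mu(x)h(y)\bigr)=\chi(M)\,y^{1/2}\sum_{n\ge1}f_ne(nx)\phi(ny)\qquad(M\in\Gamma_0).
\end{equation}
This is well defined, because $\Gamma_0\cap B=u(\Z)$, on which $\chi$ is trivial, and the finite sum has period $1$ in $x$. Clearly $U$ satisfies (A1) on $\Gamma_0B$, and $U(I)=f_m\ne0$.

\smallskip
\emph{A formula for $U$.} For $s\in\C$ and $v\in\R$ let
\[
\Phi(s,v)=\int_0^\infty\phi(t)e(vt)t^{-s}\,dt.
\]
This is entire in $s$. For each integer $j\ge0$, integration by parts gives
\begin{equation}\label{Phi}
|\Phi(s,v)|+|\partial_v\Phi(s,v)|\ll_j(1+|v|)^j(1+|s|)^{-j}\qquad(1-\sigma\le\Re s\le\sigma).
\end{equation}
Let $G^+=\{g\in G:c>0\}$, and suppose that $g=Mu(x)h(y)$ lies in $G^+$, where $M=\mat{p}{*}{q}{\bar p}\in\Gamma_0$. Then $q\in N\Z_{>0}$ and $p\bar p\equiv1\pmod q$, and multiplying out gives
\[
\frac ac=\frac pq,\qquad c=qy^{1/2},\qquad x=-\frac{\bar p}q+\frac dc\,y.
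\]
Insert this value of $x$ in \eqref{defU}, and apply Mellin inversion to $\phi(t)e(td/c)$ at $t=ny$. We get
\[
U(g)=\frac1{2\pi i}\int_{\Re s=1-\sigma}\chi(\bar p)L(1-s,-\bar p/q)\,\Phi(s,d/c)\,y^{s-1/2}\,ds.
\]
By \eqref{Phi} and the polynomial bound in the strip, we may move the contour to $\Re s=\sigma$. Then \eqref{FE2} gives $U(g)=U^+(g)$, where
\begin{equation}\label{key}
U^+(g):=\frac1{2\pi i}\int_{\Re s=\sigma}\rho(s)\,L(s,a/c)\,\Phi(s,d/c)\,c^{2s-1}\,ds.
\end{equation}

The point is that $M$ has disappeared: \eqref{key} makes sense for every $g\in G^+$. By the choice of $\sigma$, both $L(s,\alpha)$ and $\partial_\alpha L(s,\alpha)$ are bounded and continuous for $\Re s=\sigma$ and $\alpha\in\R$. So \eqref{Phi} allows differentiation under the integral sign, and $U^+$ is $C^1$ on $G^+$. Taking $j=D$ in \eqref{Phi} also gives
\begin{equation}\label{growth}
U^+(g)\ll c^{2\sigma-1}(1+|d|/c)^D.
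\end{equation}

\smallskip
\emph{Extension to $G$.} For $M\in\Gamma_0$, the function $g\mapsto\chi(M)^{-1}U^+(Mg)$ is $C^1$ on the open set $M^{-1}G^+$, and it agrees with $U$ at the points of $\Gamma_0B$ in that set. Since $\Gamma_0B$ is dense, any two of these functions agree wherever both are defined.

For $M=\pm I$ and $M=\pm\mat10N1$, the lower left entries of $Mg$ are $\pm c$ and $\pm(c+Na)$. Because
\[
(c+Na)d-c(d+Nb)=N,
\]
the largest of these four numbers, say $c'$, is positive and satisfies $\|g\|^{-1}\ll c'\ll\|g\|$. Thus the sets $M^{-1}G^+$ cover $G$, and $U$ extends to a $C^1$ function on $G$. It satisfies (A1) by continuity. Applying \eqref{growth} to the matrix $Mg$ with lower left entry $c'$ gives $U(g)\ll\|g\|^{2\sigma-1+2D}$, which proves (A2).

\smallskip
\emph{Fourier coefficients.} Let $g\in G^+$. Left multiplication by $u(x)$ adds $x$ to $a/c$ and fixes $c$ and $d$. Left multiplication by $h(n)$ sends $(a/c,\,d/c,\,c)$ to $(na/c,\,d/c,\,n^{-1/2}c)$. So expanding the Dirichlet series in \eqref{key} shows that the identity in (A3) holds on $G^+$, with
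\[
W(g)=\frac{e(a/c)}{2\pi i}\int_{\Re s=\sigma}\rho(s)\,\Phi(s,d/c)\,c^{2s-1}\,ds.
\]
The case $n=m$ says that $W(g)=f_m^{-1}m^{1/2}\,\widehat U_m(h(m)^{-1}g)$ on $G^+$. Use this formula to extend $W$ to a continuous function on $G$. Replacing $g$ by $-g$ multiplies both sides of (A3) by $\chi(-1)$. Hence (A3) holds whenever $c\ne0$, and by continuity it holds on $G$.
\end{proof}

\section{The weights are bounded below}\label{s:bound}

\begin{lemma}\label{bound}
An admissible function $V$ of weight $\ell\le-A-2$ is zero.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{vanish}
\int_\R V(gu(x))\,(2-ix)^\ell e(\xi x)\,dx=0\qquad\text{for all }g\in G\text{ and }\xi\ge0.
\end{equation}
By (A2) the integrand is $O\bigl(\|g\|^A(1+|x|)^{-2}\bigr)$, so the integral is continuous in $g$. It also satisfies (A1). By density it is therefore enough to take $g=u(x_0)h(y)\in B$. In that case (A3) gives
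\[
V(gu(x))=V(u(yx)g)=\sum_{n\ge1}\widehat V_n(g)e(nyx),
\]
and this Fourier series converges uniformly because $V$ is $C^1$. For each $n\ge1$, the function $(2-ix)^\ell e((ny+\xi)x)$ is holomorphic and $O((1+|x|)^{-2})$ in the half-plane $\Im x\ge0$. Its integral over $\R$ vanishes by Cauchy's theorem. This proves \eqref{vanish}.

Now fix $g\in G$ and put
\[
\psi(x)=\frac1{2\pi}\int_0^{2\pi}V\bigl(g\kappa(\theta)u(x)\bigr)e^{-i\ell\theta}\,d\theta,\qquad E(x)=(2-ix)^\ell\psi(x).
\]
Then $E$ is continuous and integrable. By \eqref{vanish} and Fubini's theorem, $\int_\R E(x)e(\xi x)\,dx=0$ for $\xi\ge0$.

We claim that $E$ is even. Let $\beta=\arctan(x/2)$. The matrix $\kappa(-\beta)u(x)$ is symmetric, so it equals $u(x)^{\mathsf T}\kappa(\beta)$. Since $u(x)^{\mathsf T}=\kappa(\frac\pi2)u(-x)\kappa(-\frac\pi2)$, we obtain
\[
u(x)=\kappa(\beta+\tfrac\pi2)\,u(-x)\,\kappa(\beta-\tfrac\pi2).
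\]
Substitute this in $\psi$, use that $V$ has weight $\ell$, and shift $\theta$. The result is
\[
\psi(x)=e^{2i\ell\beta}\psi(-x)=\Bigl(\frac{2+ix}{2-ix}\Bigr)^{\ell}\psi(-x),
\]
which is the claim.

The Fourier transform of $E$ is thus even and vanishes on $[0,\infty)$. So $E=0$, and $V(g)=\psi(0)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:end}

By Lemma~\ref{exist} and the projections $P_\ell$, some integer is the weight of a nonzero admissible function. By Lemma~\ref{bound} there is a least such integer $k$. Let $V\ne0$ be admissible of weight $k$, and define
\[
F(x+iy)=y^{-k/2}V(u(x)h(y))\qquad(y>0).
\]
Every $g\in G$ can be written as $u(x)h(y)\kappa(\theta)$, and then $g\cdot i=x+iy$ and $ci+d=y^{-1/2}e^{-i\theta}$. Hence
\begin{equation}\label{lift}
V(g)=(ci+d)^{-k}F(g\cdot i).
\end{equation}
So $F\ne0$, and (A1) says that $F|_kM=\chi(M)F$ for $M\in\Gamma_0$, where $(F|_kg)(z)=(cz+d)^{-k}F(g\cdot z)$.

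\smallskip
\emph{$F$ is holomorphic.} For a real matrix $Y$ of trace zero, write $YV(g)=\frac{d}{dt}V(ge^{tY})\big|_{t=0}$; this is linear in $Y$. Put $H=\mat100{-1}$, $X=\mat0100$ and $Z=\mat01{-1}0$, so that $ZV=ikV$. For real $t$, the weight $k-2$ component of $g\mapsto V(ge^{tH})$ is admissible, and so it vanishes by the minimality of $k$. As $V$ has weight $k$, this means that
\[
\int_0^{2\pi}V\bigl(g\kappa(\theta)e^{tH}\kappa(-\theta)\bigr)e^{2i\theta}\,d\theta=0.
\]
Differentiate at $t=0$, using $\kappa(\theta)H\kappa(-\theta)=(\cos2\theta)H-(\sin2\theta)(2X-Z)$. We get
\[
HV=i(2XV-ZV)=2iXV+kV.
\]
At $g=u(x)h(y)$, the operators $H$ and $X$ act as $2y\partial_y$ and $y\partial_x$. Substituting $V=y^{k/2}F$ gives $\partial_yF=i\partial_xF$, the Cauchy--Riemann equation.

\smallskip
\emph{$F$ is a multiple of $f$.} Being holomorphic with period $1$, $F$ has an expansion $\sum_{n\in\Z}F_ne(nz)$. By (A3) with $g=h(y)$, we have $F_n=0$ for $n\le0$, and
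\[
F_ne^{-2\pi ny}=y^{-k/2}f_nn^{-1/2}W(h(ny))\qquad(n\ge1,\ y>0).
\]
Taking $y=1/n$ gives $F_n=e^{2\pi}W(I)f_nn^{(k-1)/2}$. Thus $F=e^{2\pi}W(I)f$, and $W(I)\ne0$ because $F\ne0$.

\smallskip
\emph{The cusps.} Let $M\in\SL_2(\Z)$. The function $F|_kM$ has period $N$, since $Mu(N)M^{-1}\equiv I\pmod N$. By \eqref{lift} and (A2),
\[
(F|_kM)(x+iy)=y^{-k/2}V(Mu(x)h(y))
\]
grows at most polynomially as $y\to\infty$, uniformly for $0\le x\le N$. So its Fourier expansion has no terms of negative index, and $F$ is holomorphic at every cusp.

Therefore $f$ is a modular form of weight $k$, level $N$ and character $\chi$. It is nonzero and has no constant term, so it is not constant. Hence $k\ge1$. \qed

\begin{remark}
The gamma factor can be identified afterwards. Suppose that $f\ne0$ and $\Re\mu_j>-\frac12\lambda_j$ for all $j$, and put $\gamma_k(s)=(2\pi)^{-s}\Gamma(s+\frac{k-1}2)$. Modularity gives
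\[
f\Bigl(\frac{p+iy}q\Bigr)=\chi(\bar p)\Bigl(\frac iy\Bigr)^kf\Bigl(\frac{-\bar p+i/y}q\Bigr),
\]
and taking Mellin transforms gives \eqref{FE} with $(\gamma_k,i^k)$ in place of $(\gamma,\omega)$. So $R=\gamma/\gamma_k$ satisfies $R(s)=\omega i^{-k}R(1-s)$. It has no zeros or poles in $\Re s\ge\frac12$, hence none at all. Hadamard's factorization of $1/\gamma$ and $1/\gamma_k$ then gives $R(s)=Ce^{\delta s}$, and the symmetry forces $\delta=0$. Thus $\gamma=C\gamma_k$ and $\omega=i^k$. In particular, the condition $\sum_j\lambda_j=1$ in \eqref{extra} follows from the other hypotheses when $f\neq0$.
\end{remark}

\end{document}
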